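\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{\mathbb R}
\def\qed{$\Box$}
\def\cd{{\rm cd}}
\def\ecd{{\rm ecd}}
\def\KG{{\rm KG}}

\title{Unbalanced zig-zags in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a set system of $2$-colorability defect $r$, and let $l,m$ be
positive integers with $l+m=r$ and $l\ge m-1$. We prove that every proper
coloring of the Kneser graph of $\F$, with any number of colors, contains a
completely multicolored $K_{l,m}$ in which any two colors of the $m$-side are
separated by a color of the $l$-side. This extends the alternating bipartite
subgraph theorem of Simonyi and Tardos from the balanced case to all side
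sizes. The result also holds with the equitable colorability defect.
\end{abstract}

\section{Introduction}

Since Lov\'asz \cite{Lov} determined the chromatic number of Kneser graphs,
the Borsuk-Ulam theorem has been a standard source of lower bounds for graph
coloring, see \cite{Mat}. Its refinements, above all Ky Fan's theorem
\cite{Fan}, also reveal subgraphs that a proper coloring has to make
completely multicolored, that is, color with pairwise different colors.

Simonyi and Tardos \cite{ST07} proved two results of this kind. The first
applies to every coloring of a general Kneser graph. It finds a multicolored
complete bipartite graph whose colors alternate between the two sides, so the
sides are balanced. The second, the colorful $K_{l,m}$ theorem, allows
arbitrary side sizes, but only in optimal colorings of graphs whose
topological lower bound is tight. Later work kept this division. The balanced
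theorem was extended to larger parameters in \cite{AA,AH,STZ}, while the
unbalanced results of \cite{AHM,Chen,STZ} concern optimal colorings.

The purpose of this note is to obtain arbitrary side sizes together with the
zig-zag order of the colors, in every proper coloring and with no loss in the
number of vertices. The theorem and its consequences are stated in
Section~\ref{sec:thm}.

Section~\ref{sec:proof} contains the proof. Its topological ingredient is a
form of the Borsuk-Ulam theorem that ignores the cells on which a map drops
dimension. This idea comes from the recent proof of Norine's conjecture by Wu
and Yang \cite{WY}. In the last subsection we discuss the limits of the
result, and the stronger statement about arbitrary color patterns that we
could not decide.

\section{A zig-zag theorem for all side sizes} \label{sec:thm}

Throughout, $\F$ is a family of nonempty subsets of $[n]=\{1,\dots,n\}$. The
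general Kneser graph $\KG(\F)$ has the members of $\F$ as vertices, two of them
being adjacent if they are disjoint. For the family of all $k$-subsets we write
$\KG(n,k)$. Call a subset of $[n]$ {\em free} if it contains no member of $\F$.
The $2$-colorability defect is
$$\cd_2(\F)=\min\{n-|G|-|G'|:\ G,G'\ \mbox{are disjoint free sets}\}.$$
Dol'nikov \cite{Dol} proved that $\chi(\KG(\F))\ge\cd_2(\F)$. For $\KG(n,k)$
with $n\ge 2k$ both sides equal $n-2k+2$. Colors will always be positive
integers.

\medskip\noindent
{\bf Simonyi-Tardos theorem} (\cite{ST07}) {\it Let $r=\cd_2(\F)$. In every
proper coloring of $\KG(\F)$ some $K_{\lceil r/2\rceil,\lfloor r/2\rfloor}$ is
completely multicolored, with its colors, taken in increasing order, lying
alternately on its two sides.}

\medskip
Our main result is the following.

\begin{thm} \label{main}
Let $l,m$ be positive integers with $l+m=\cd_2(\F)$ and $l\ge m-1$. Then every
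proper coloring of $\KG(\F)$, with any number of colors, contains a completely
multicolored $K_{l,m}$ such that between any two colors of the side of size
$m$ there is a color of the side of size $l$.
\end{thm}

The condition $l\ge m-1$ is necessary, since $m$ colors need $m-1$ separators.
It excludes no shape, as we may let $m$ be the size of the smaller side.

\medskip\noindent
{\it Remark 1.} For odd $r\ge3$ the case $l=m-1$ is exactly the Simonyi-Tardos
theorem. For even $r\ge 2$, add a new point to the ground set, add its
singleton to $\F$, and give this singleton a new, largest color. The defect
becomes $r+1$. Apply the odd case and delete the vertex with the largest color
from the subgraph obtained. Thus Theorem~\ref{main} contains the
Simonyi-Tardos theorem. \hfill$\Diamond$

\subsection{Consequences}

With $m=2$ the order of the colors gives the following bound on the defect.

\begin{cor} \label{list}
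Let $l\ge1$. Suppose the members of $\F$ can be listed so that, whenever two
of them have at least $l$ common neighbors in $\KG(\F)$, none of these
neighbors stands between the two in the list. Then $\cd_2(\F)\le l+1$.
\end{cor}

\proof Color every member by its position in the list. If $r=\cd_2(\F)\ge l+2$,
then the $K_{r-2,2}$ given by Theorem~\ref{main} violates the hypothesis.
\hfill\qed

\medskip
The family of $l+1$ singletons shows that the bound is sharp. The case $l=2$
covers the bounds on the defect derived in \cite[Subsection 2.1]{ST07}. For
$l\ge3$ the balanced theorem gives only $2l-2$. The order conclusion is
essential here, because the hypothesis allows arbitrarily large complete
bipartite subgraphs.

At the other extreme, $m=1$, the order plays no role. The local chromatic
number $\psi(G)$, defined in \cite{EFHKRS}, is the least $s$ for which $G$ has
a proper coloring with at most $s$ colors in each closed neighborhood. A
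multicolored star lies in a closed neighborhood, so we get the following.

\begin{cor} \label{loc}
We have $\psi(\KG(\F))\ge\cd_2(\F)$. In particular, $\psi(\KG(n,k))=n-2k+2$
for $n\ge 2k$. \hfill\qed
\end{cor}

The equality was proved for $k=2$ in \cite{ST06} and for $k=3$ by Attias and
Haviv \cite{AtH}.

\section{Applying a chain-level Borsuk-Ulam theorem} \label{sec:proof}

\subsection{Preliminaries}

We need two lemmas. The first is the topological one. It isolates the
mechanism used by Wu and Yang \cite{WY} for a particular map, and we include a
short proof. Among the faces of a cube we count its vertices and the cube
itself.

\begin{lem} \label{zero}
Let $Q=[-M,M]^n$, and let $v:Q\to\R^L$ satisfy $v(-u)=-v(u)$ and be affine on
each cell of a polytopal subdivision of $Q$. Then there are a face $F$ of $Q$
and a cell $\sigma\subseteq F$ with $\dim\sigma=\dim F$ such that $v$ is
injective on $\sigma$ and $0\in v(\sigma)$.
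\end{lem}

\proof
Call a cell $\sigma$ {\em good} if $v$ is injective on it and it lies in a face
of $Q$ of the same dimension. Let $K$ be the union of the sets $\pm v(\sigma)$
over all good cells, and suppose that $0\notin K$.

Choose a finite centrally symmetric hyperplane arrangement in $\R^L$ such that
the image of every cell is a union of closed faces of the arrangement. This
makes $v(Q)$ a symmetric polytopal complex with $K$ as a subcomplex. Regard $Q$
as the complex of its own faces. A $j$-face $F$ of $Q$ is mapped onto a
subcomplex of dimension at most $j$. So $v$ is cellular and induces an
equivariant, augmentation preserving chain map $\phi$ on cellular chains
modulo $2$.

The chain $\phi(F)$ consists of $j$-cells contained in $v(F)$. Each of them
lies in $v(\sigma)$ for some cell $\sigma\subseteq F$. Then $\dim v(\sigma)=j$,
so $\sigma$ is good. Therefore $\phi$ maps $C_*(Q)$ into $C_*(K)$.

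A cell equal to its negative would contain $0$, so the cells of $K$ come in
antipodal pairs. Since $Q$ is acyclic, there is an equivariant, augmentation
preserving chain map $\rho:C_*(K)\to C_*(Q)$. Indeed, we can define it by
induction on the dimension on one cell of each pair, and extend it by symmetry.
The composition $\phi\rho$ factors through an acyclic complex, so its Lefschetz
number is $1$. By the Hopf trace formula this number is also the sum, modulo
$2$, of the diagonal entries of $\phi\rho$. Antipodal cells contribute equal
entries, so the sum is $0$, a contradiction. \hfill\qed

\medskip
The second lemma plays the part of Ky Fan's theorem. It is a continuous version
of the familiar labeling by the length and the sign of a longest alternating
sequence, used for example in \cite{AHM}. The {\em type} of $w\in\R^L$ consists
of the signs of all the numbers $w_k$ and $|w_k|-|w_{k'}|$.

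\begin{lem} \label{fan}
There is a continuous, odd map $\Phi:\R^L\to\R^L$ vanishing only at $0$, and
for each $w$ a set $C(w)\subseteq\{k:w_k\ne0\}$ depending only on the type of
$w$, such that the following hold.
\begin{description}
\item[(i)] On the closure of the set of vectors having the type of $w$, the map
$\Phi$ is a linear function of the coordinates indexed by $C(w)$.
\item[(ii)] If $k<k'$ belong to $C(w)$ and $w_kw_{k'}>0$, then $w_j$ has the
opposite sign for some $j$ with $k<j<k'$.
\end{description}
\end{lem}

\proof
For a nonempty subset $S$ of the support of $w$, read the signs of $w_k$,
$k\in S$, in increasing order of $k$. If they form $j$ maximal runs of equal
signs, put $\mu(S)=\pm e_j$, where $e_j$ is the $j$th unit vector and the sign
is that of the first run. Put $\mu(\emptyset)=0$ and
$$\Phi(w)=\int_0^\infty\mu(\{k:|w_k|>\theta\})\,d\theta .$$
This map is odd. Adding an index to $S$ either increases the number of runs or
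leaves $\mu(S)$ unchanged. So $e_j$ and $-e_j$ never both occur in the
integral, and $\Phi(w)\ne0$ for $w\ne0$.

List the support as $k_1,k_2,\dots$ by decreasing absolute value, breaking ties
by the index, and let $S_j=\{k_1,\dots,k_j\}$. Then
$$\Phi(w)=\sum_j|w_{k_j}|\,\big(\mu(S_j)-\mu(S_{j-1})\big).$$
The same linear formula remains valid on the closure of the type of $w$. As
there are finitely many types, $\Phi$ is continuous. Let $C(w)$ consist of the
indices $k_j$ with $\mu(S_j)\ne\mu(S_{j-1})$. This gives (i).

If (ii) failed for $k,k'$, then the one listed later would be inserted next to
an entry of its own sign. This would not change $\mu$, so that index would not
be in $C(w)$. \hfill\qed

\subsection{Proof of the main theorem} \label{sub:main}

Let $r=l+m=\cd_2(\F)$. Fix a proper coloring $c$ and number the colors that
actually occur $1,\dots,L$, keeping their order. By Dol'nikov's theorem
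$L\ge l$. For $Y\subseteq[n]$ let $f(Y)$ be the set of colors of the members of
$\F$ contained in $Y$. Since $c$ is proper,
\begin{equation}\label{disj}
Y\cap Y'=\emptyset\quad\mbox{implies}\quad f(Y)\cap f(Y')=\emptyset.
\end{equation}
It is enough to find disjoint sets $Y,Y'$ such that
\begin{quote}
$(*)$\quad $|f(Y)|\ge l$, and $f(Y')$ contains $m$ colors any two of which are
separated by a color in $f(Y)$.
\end{quote}
Indeed, we can then pick $m-1\le l$ separators, complete them to $l$ colors of
$f(Y)$, and choose for each of the $l+m$ colors a member of $\F$ inside $Y$ or
$Y'$, respectively.

The usual arguments compare a vector with its negative. We shall compare two
vectors $x,y$ whose positive parts may overlap. The overlap is adjusted so that
one of them just reaches $l$ colors. A dimension count will then provide the
other $m$ colors.

\medskip\noindent
{\bf The map.}
For $x\in\R^n$ we abbreviate $\{i:x_i>0\}$ to $\{x>0\}$, and similarly for
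other conditions. Define
$$h_k(x)=\max_{A\in\F,\ c(A)=k}\ \min_{i\in A}x_i .$$
Thus $h_k(x)>\theta$ if and only if $k\in f(\{x>\theta\})$, and the same holds
with $\ge$ in place of $>$. Let $\tau(x)$ be the $l$th largest of the numbers
$h_1(x),\dots,h_L(x)$, counted with multiplicity.

Let $Q=[-n-1,n+1]^n$ and $z=(1,2,\dots,n)$. For $u\in Q$ let $\alpha$ be the
point of the interval $[0,n+1]$ nearest to $\min\{\tau(z+u),\tau(z-u)\}$, and
put
$$x_i=i+u_i-\alpha,\qquad y_i=i-u_i-\alpha .$$
Note that
\begin{equation}\label{sum}
x_i+y_i=2(i-\alpha),
\end{equation}
and that
\begin{equation}\label{bdry}
x_i>0>y_i\ \mbox{ if }u_i=n+1,\qquad y_i>0>x_i\ \mbox{ if }u_i=-n-1.
\end{equation}
Define further
\begin{gather*}
p_i=\min\{x_i,-y_i\},\qquad q_i=\min\{y_i,-x_i\},\\
\lambda=\max\{0,h_1(p),\dots,h_L(p),h_1(q),\dots,h_L(q)\},\\
a_k=\max\{0,\,h_k(p),\,h_k(x)-\lambda\},\qquad
b_k=\max\{0,\,h_k(q),\,h_k(y)-\lambda\},\\
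w=a-b,\qquad v=\Phi(w).
\end{gather*}
Since $p_i\le x_i$, $q_i\le y_i$ and $\lambda\ge0$, we have
\begin{equation}\label{pos}
a_k>0\ \Rightarrow\ k\in f(\{x>0\}),\qquad
b_k>0\ \Rightarrow\ k\in f(\{y>0\}).
\end{equation}
Replacing $u$ by $-u$ preserves $\alpha$ and $\lambda$, and exchanges $x$ with
$y$, $p$ with $q$, and $a$ with $b$. Hence $v$ is an odd function of $u$.

Consider the constants $0$ and $n+1$ and the continuous, piecewise affine
functions
\begin{gather*}
\tau(z\pm u),\ \alpha,\ \lambda,\ x_i,\ y_i,\ p_i,\ q_i,\ a_k,\ b_k,\ \pm w_k,\\
h_k(x),\ h_k(y),\ h_k(p),\ h_k(q),\ h_k(x)-\lambda,\ h_k(y)-\lambda .
\end{gather*}
Subdivide $Q$ into convex polytopes so that on every cell all of them are
affine, and the difference of any two has constant sign (positive, negative or
zero) in the relative interior of the cell. An equality between two of these
functions at one relative interior point then holds on the whole cell. By
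Lemma~\ref{fan}(i), $v$ is affine on each cell.

Take a face $F$ and a cell $\sigma$ as in Lemma~\ref{zero}, and a point
$u^0\in\sigma$ with $v(u^0)=0$. Let $R$ be the set of coordinates that vary on
$F$, so $\dim\sigma=|R|$. Values at $u^0$ will carry the superscript $0$.

\medskip\noindent
{\bf The zero.}
We claim that
\begin{equation}\label{same}
\lambda^0=0\qquad\mbox{and}\qquad f(\{x^0>0\})=f(\{y^0>0\}).
\end{equation}
By Lemma~\ref{fan} we have $w^0=0$. If $h_k(p^0)>0$, then $a_k^0>0$ and some
member of color $k$ lies in $\{y^0<0\}$. By (\ref{disj}) and (\ref{pos}) this
gives $b_k^0=0$, a contradiction. Likewise $h_k(q^0)\le0$, so $\lambda^0=0$.
Now $a_k^0=\max\{0,h_k(x^0)\}$ and $b_k^0=\max\{0,h_k(y^0)\}$, and
(\ref{same}) follows from $a^0=b^0$.

By (\ref{disj}) and (\ref{same}),
\begin{equation}\label{free}
\{x^0>0\ge y^0\}\quad\mbox{and}\quad\{y^0>0\ge x^0\}\quad\mbox{are free.}
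\end{equation}

Fix a point $u$ in the relative interior of $\sigma$. From now on, symbols
without a superscript denote values at $u$. As $\lambda^0=0$, we can take $u$
so close to $u^0$ that whenever $x_i^0\ne0$, the number $x_i$ has the same sign
as $x_i^0$ and $|x_i|>\lambda$, and similarly for $y_i$. Replacing
$F,\sigma,u^0,u$ by their negatives if necessary, we may assume that
$$\tau(z+u)\le\tau(z-u).$$

\medskip\noindent
{\bf A lower bound on the dimension.}
Put
$$G=\{x^0>0\ge y^0\},\qquad G'=\{q>\lambda\},\qquad
W=[n]\setminus(G\cup G').$$
The set $G$ is free by (\ref{free}), and $G'$ is free by the definition of
$\lambda$. They are disjoint, because $G\subseteq\{x>0\}$ and
$G'\subseteq\{x<0\}$. Hence
\begin{equation}\label{defect}
|W|\ge r.
\end{equation}
By (\ref{bdry}) and the choice of $u$, every coordinate outside $R$ lies in $G$
or in $G'$. So $W\subseteq R$.

Let $Z=\{i:\ y_i^0=0,\ y_i>\lambda\}$. By (\ref{bdry}) we also have
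$Z\subseteq R$. Take $i\in Z$. If $x_i^0>0$, then $i\in G$. If $x_i^0<0$, then
$-x_i>\lambda$, so $i\in G'$. If $x_i^0=0$, then $i=\alpha^0$ by (\ref{sum}).
Thus $|Z\cap W|\le\delta$, where $\delta=0$ if $\alpha^0=n+1$ and $\delta=1$
otherwise. We obtain
\begin{equation}\label{lower}
|R|\ge|W|+|Z|-\delta .
\end{equation}

\medskip\noindent
{\bf An upper bound on the dimension.}
Let $C=C(w)$. On $\sigma$ the injective map $v$ is a linear function of the
affine functions $w_k$, $k\in C$. So at least $|R|$ of these functions are
distinct on $\sigma$. Put
$$C_1=C\cap f(\{x>0\}),\qquad C_2=C\cap f(\{q>0\}).$$
As $\{q>0\}\subseteq\{x<0\}$, the sets $C_1$ and $C_2$ are disjoint.

Let $k\in C\setminus(C_1\cup C_2)$. Then $a_k=0$ by (\ref{pos}), while
$h_k(q)\le0$ and $w_k\ne0$. Therefore $b_k=h_k(y)-\lambda>0$. Choose $i$ with
$h_k(y)=y_i$. Then $y_i>\lambda$, and the equalities
$$h_k(y)=y_i,\qquad b_k=h_k(y)-\lambda,\qquad w_k=\lambda-y_i$$
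hold on all of $\sigma$. In particular, $y_i^0=h_k(y^0)\ge0$. On the other
hand, $k$ is not in $f(\{x>0\})$, which contains
$f(\{x^0>0\})=f(\{y^0>0\})$. So $y_i^0=0$, and $i\in Z$.

The colors in $C\setminus(C_1\cup C_2)$ thus give at most $|Z|$ distinct
functions on $\sigma$. It follows that $|R|\le|C_1|+|C_2|+|Z|$, and by
(\ref{lower}) and (\ref{defect})
\begin{equation}\label{count}
|C_1|+|C_2|\ge|W|-\delta\ge r-\delta .
\end{equation}

\medskip\noindent
{\bf The subgraph.}
We distinguish three cases.

\smallskip\noindent
{\it Case 1: $0\le\tau(z+u)\le n+1$.} Now $\alpha=\tau(z+u)$, so the $l$th
largest of the numbers $h_k(x)$ is $0$. This means that
$$|f(\{x>0\})|\le l-1\qquad\mbox{and}\qquad|f(\{x\ge0\})|\ge l .$$
By (\ref{count}) we get $|C_2|\ge r-1-(l-1)=m$. Each $k\in C_2$ has $a_k=0$,
and so $w_k<0$. By Lemma~\ref{fan}(ii), any two colors in $C_2$ are separated
by a color $j$ with $w_j>0$, and $j\in f(\{x>0\})$ by (\ref{pos}). Hence $(*)$
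holds for $Y=\{x\ge0\}$ and $Y'=\{x<0\}$.

\smallskip\noindent
{\it Case 2: $\tau(z+u)>n+1$.} Now $\alpha=n+1$ on all of $\sigma$, so
$\delta=0$. By (\ref{sum}) the sets $\{x>0\}$ and $\{y>0\}$ are disjoint. Each
contains at least $l$ colors, since $\tau(z-u)\ge\tau(z+u)>\alpha$. By
(\ref{count}) we have $|C_1\cup C_2|\ge r\ge2m-1$, so $w$ has the same sign at
$m$ colors of $C_1\cup C_2$. If this sign is negative, then (\ref{pos}) and
Lemma~\ref{fan}(ii) give $(*)$ for $Y=\{x>0\}$ and $Y'=\{y>0\}$. If it is
positive, exchange $Y$ and $Y'$.

\smallskip\noindent
{\it Case 3: $\tau(z+u)<0$.} Now $\alpha=0$ on all of $\sigma$, and
$|f(\{x>0\})|\le l-1$. By (\ref{count}), $C_2$ is not empty, so some member $A$
of $\F$ lies in $\{x<0\}$. For $i\in A$ we have $x_i^0\le0$, and then $y_i^0>0$
by (\ref{sum}). This contradicts (\ref{free}), so this case does not occur.

\smallskip
This completes the proof of Theorem~\ref{main}. \hfill\qed

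\subsection{The equitable defect}

The equitable defect $\ecd_2(\F)$ of Abyazi Sani and Alishahi \cite{AA} is
defined like $\cd_2(\F)$, except that the sizes of the two free sets may differ
by at most one. Clearly $\ecd_2(\F)\ge\cd_2(\F)$. It is proved in \cite{AA}
that $\chi(\KG(\F))\ge\ecd_2(\F)$, and that every proper coloring contains a
balanced multicolored complete bipartite graph on $\ecd_2(\F)$ vertices. Our
theorem extends to this larger parameter.

\begin{thm} \label{equit}
Theorem~\ref{main} remains true with $\ecd_2(\F)$ in place of $\cd_2(\F)$.
\end{thm}

\proof
Let $r=\ecd_2(\F)$, $s=\lceil(n-r+1)/2\rceil$ and $s'=\lfloor(n-r+1)/2\rfloor$.
There are no disjoint free sets of sizes $s$ and $s'$. In particular, the free
$s$-sets pairwise intersect. Add them to $\F$, if there are any, with the new
color $L+1$. Repeat the proof in Subsection~\ref{sub:main} for the enlarged
family, but define $\tau$ from $h_1,\dots,h_L$ only. This is possible, since
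$L\ge r$ by the bound just quoted.

The value of the defect was used only through (\ref{defect}). Now $G$ and $G'$
contain no member of the enlarged family. So they are free for $\F$ and have at
most $s-1$ elements each, which gives $|W|\ge n-2s+2\ge r$.

Suppose that $L+1\in C_1\cup C_2$. Then some free $s$-set lies in $\{x>0\}$ or
in $\{x<0\}$, so it is disjoint from $G'$ or from $G$. That set has at most
$s'-1$ elements, whence $|W|\ge n-(s-1)-(s'-1)=r+1$.

In either case, the inequality $|C_1|+|C_2|\ge r-\delta$ still holds after the
color $L+1$ is deleted from $C_1$ and $C_2$. The three cases now go through
with only the original colors counted. Every separator is an original color,
since $L+1$ is the largest one. \hfill\qed

\subsection{Limits of the result}

The number of vertices in Theorem~\ref{main} is best possible, as the optimal
colorings of $\KG(n,k)$ show.

Unlike in the balanced case, the defect cannot be replaced by the topological
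bound ${\rm coind}(B_0(G))+1$ used in \cite{ST07}. For the Schrijver graph
${\rm SG}(n,k)$ this bound is $t=n-2k+2$. But if $t>2$ is odd and
$n\ge4t^2-7t$, then its local chromatic number is $\lceil t/2\rceil+1$ by
\cite{ST06}. In a coloring attaining this value, no multicolored $K_{l,m}$ with
$m\ge1$ has $l>\lceil t/2\rceil$.

The strongest statement that Theorem~\ref{main} suggests is that the whole
pattern can be prescribed. That is, for $r=\cd_2(\F)$, every proper coloring
and every word $\varepsilon\in\{+,-\}^r$, there would be a multicolored
complete bipartite graph on $r$ vertices whose $j$th smallest color lies on
side $\varepsilon_j$. For colorings with $r$ colors this is the colorful
$K_{l,m}$ theorem of \cite{ST07}. For arbitrary colorings we have neither
proved nor disproved it. Theorem~\ref{main} prescribes the number of minus
signs and keeps them apart, but does not prescribe how the remaining plus signs
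are distributed.

\medskip\noindent
{\it Remark 2.} In optimal colorings of $\KG(n,k)$ all patterns occur inside
one subgraph. Chen \cite{Chen} (see also \cite{AHM}) finds vertices $A_i,B_i$
for $1\le i\le r$, such that $A_i$ and $B_i$ both have color $i$, and
$A_i\cap B_j=\emptyset$ for $i\ne j$. Such a configuration, on any $r$ of the
colors, may be absent when more colors are used.

Color each pair in $[7]$ by the line of the Fano plane containing it. This is a
proper coloring of $\KG(7,2)$, where $r=5$. Suppose the configuration exists,
and pick a point in each $A_i\cap B_i$. This point lies in no $A_j$ or $B_j$
with $j\ne i$. So the five points are distinct, and each of the ten pairs
contains one of the two remaining points. One of these two lies in three of the
$A_i$, hence in no $B_j$. The other then lies in all five $B_j$, and so on five
different lines, which is impossible. \hfill$\Diamond$

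\end{document}
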